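\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}

\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ratmap}{\dashrightarrow}

\title{Fano 4-folds with degree of irrationality four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
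We show that a very general weighted complete intersection
$X_{26,28}\subset\mbP(1,4,6,6,11,13,14)$ is a log terminal Fano 4-fold whose
degree of irrationality is four. More generally, we construct rationally
connected varieties with degree of irrationality four in every dimension at
least four. Previously the value three was known to be exceeded only in high
dimension. The case of 3-folds remains open.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of irrationality} $\irr(X)$ of a complex $n$-fold $X$ is the
least degree of a dominant rational map $X\ratmap\mbP^n$. It equals one exactly
when $X$ is rational.

Lower bounds for $\irr(X)$ usually come from holomorphic forms. Their traces
on $\mbP^n$ vanish, and this restricts the fibres of the map. Bastianelli,
De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU} computed in this way the degree
of irrationality of very general hypersurfaces of large degree. A rationally
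connected variety has no holomorphic forms of positive degree, and for such
varieties much less is known.

\subsection{Degree of irrationality of Fanos}

Rationally connected curves and surfaces are rational. A map of degree two
gives a birational involution, so the theorem of Iskovskikh and Manin \cite{IM}
implies that a general quartic 3-fold has degree of irrationality three. A map
of degree three need not be Galois, so the group of birational automorphisms
gives no better bound. The first rationally connected varieties with
$\irr\ge 4$ came from the following result of Chen and Stapleton.

\begin{Thm}[\cite{CS}]
Fix $e\ge 1$. For large $n$, the degree of irrationality of a very general Fano
hypersurface of index $e$ and dimension $n$ is at least a positive constant
times $\sqrt n$.
\end{Thm}

Their proof uses the differential forms found by Koll\'ar \cite{Ko95} on
inseparable covers in characteristic $p$. The prime $p$ has to exceed the
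degree of the map to be excluded, and this confines the argument to high
dimension. It leaves open the problem of finding the dimensions in which a
rationally connected variety can have $\irr\ge4$. We settle this in every
dimension other than three.

\begin{main}
A very general complete intersection
\[
X_{26,28}\subset\mbP(1,4,6,6,11,13,14)
\]
is a Fano 4-fold with log terminal singularities, and $\irr(X_{26,28})=4$.
For every $n\ge4$ there is a smooth projective rationally connected complex
$n$-fold with degree of irrationality $4$.
\end{main}

To our knowledge, no rationally connected variety of dimension four or five was
known to have $\irr\ge4$. We do not settle the remaining case.

\begin{Ques}
Is there a rationally connected 3-fold $X$ with $\irr(X)\ge4$?
\end{Ques}

\subsection{Reduction to characteristic two}

As in \cite{CS}, we take traces of Koll\'ar's forms, but we do so in
characteristic two. Our special fibre is an inseparable double cover of a conic
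bundle $W$, and it has two further properties. First, $W$ is not ruled. Second,
the special fibre carries a regular $(n-1)$-form $\omega$ pulled back from a
rational form on the base of the conic bundle. The trace of $\omega$ under a
fibrewise map of degree three is then $3\omega\ne0$. So, to exclude degree
three, the forms need to separate three points only on the base. This saving is
what allows us to reach dimension four.

Inseparable maps are handled by specialising zero-cycles. This technique is due
to Voisin \cite{Vo} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}, and it was
combined with Koll\'ar's forms by Totaro \cite{To}. For Koll\'ar's method in
weighted projective spaces see Okada \cite{Ok}.

\subsection{Notation and Conventions}

Throughout, $k$ is an algebraically closed field of characteristic two, and
differential forms are taken over $k$. A \emph{function field} is a finitely
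generated extension of $k$. It is \emph{ruled} if it equals $S(\tau)$ with
$k\subset S$ and $\tau$ transcendental over $S$. A complex complete
intersection is \emph{very general} if the coefficients of its equations are
algebraically independent over $\mbQ$. The \emph{Hessian} of a function at a
critical point is the bilinear form given by its second partial derivatives. In
characteristic two it is alternating.

Let $(R,\mfm,\kappa)$ be a discrete valuation ring essentially of finite type
over $k$; we call such a ring \emph{geometric}. The free module
$\Omega^1_R(\log)$ is generated by $\Omega^1_R$ and $\dlog\pi$, where $\pi$ is a
uniformiser. It contains $\dlog g$ for every non-zero $g$ in the fraction
field. Its exterior powers satisfy
\begin{equation}\label{eq:log}
\mfm\,\Omega^j_R(\log)=\ker(\Omega^j_R\to\Omega^j_\kappa).
\end{equation}
A form over a function field is \emph{unramified} if it lies in $\Omega^j_R$
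for every geometric $R$ with that fraction field.

\medskip
\paragraph{\bf The structure of the proof}
Section~\ref{sec:methods} shows that a map of small degree produces a ruled
subfield of small index in the function field of the special fibre, together
with a relation among traces. Section~\ref{sec:family} constructs the special
fibre and its forms. Section~\ref{sec:excl} excludes every such subfield, and
Section~\ref{sec:table} lists the cases.

\section{Excluding methods for maps of small degree}\label{sec:methods}

We use two known results. The first is the ruled residue theorem.

\begin{Thm}[\cite{Ohm}]\label{thm:ohm}
Let $S$ be a field and consider a valuation of $S(\tau)$. Its residue field is
either algebraic over the residue field of $S$, or a simple transcendental
extension of a finite extension of it.
\end{Thm}

The second concerns traces of forms; see \cite[\S\S16--17]{Ku}, \cite{CR} and
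\cite[Appendix A]{KSY}.

\begin{Thm}\label{thm:trace}
For finite extensions $E/L$ of function fields there are transitive,
$\Omega^\bullet_L$-linear maps $\Tr_{E/L}\colon\Omega^j_E\to\Omega^j_L$ which
extend the trace of functions and have the following properties.
\begin{enumerate}
\item If $E=L(e)$ is inseparable of degree two, then $\Tr(de)=0$ and
$\Tr(e\,de)=d(e^2)$.
\item Let $\Gamma$ be a normal proper curve over $L$, let
$\eta\in H^0(\Gamma,\Omega^j_{\Gamma/k})$ and $g\in L(\Gamma)^*$. Then
$\sum_{P}\operatorname{ord}_P(g)\Tr_{L(P)/L}(\eta(P))=0$, where
$\eta(P)\in\Omega^j_{L(P)}$ is the pull-back to the closed point $P$.
\end{enumerate}
\end{Thm}

Property (2) follows from the fact that $\Omega^j$ is a presheaf with
transfers, together with the equality
\begin{equation}\label{eq:P1}
H^0(\mbP^1_L,\Omega^j_{\mbP^1_L/k})=\Omega^j_L.
\end{equation}

The next notion lets us work without resolving singularities.

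\begin{Def}
Let $V$ be a projective variety over $k$, let $U\subset V$ be a smooth dense
open subset, and let $\eta\in H^0(U,\Omega^j)$ with $j>0$. We say that $\eta$
\emph{vanishes outside $U$} if the following holds. Whenever $R$ is geometric
and $\Spec R\to V$ sends the generic point into $U$ and the closed point
outside $U$, the pull-back of $\eta$ lies in $\mfm\,\Omega^j_R(\log)$.
\end{Def}

Such a form is unramified, by \eqref{eq:log}. For a function field $L$ and a
closed point $Q\in V_L$, we set
\[
\langle Q,\eta\rangle=
\begin{cases}
\Tr_{L(Q)/L}(\eta(Q))&\text{if }Q\in U_L,\\
0&\text{otherwise,}
\end{cases}
\]
and we extend this linearly to zero-cycles.

\begin{Lem}\label{lem:pair}
If $\eta$ vanishes outside $U$, then $\langle Z,\eta\rangle$ depends only on the
rational equivalence class of $Z$.
\end{Lem}

\begin{proof}
Let $\Gamma$ be the normalisation of an integral curve in $V_L$, and let $Z$ be
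the push-forward of a principal divisor on $\Gamma$. If the curve misses $U_L$,
then $\langle Z,\eta\rangle=0$ by definition. Otherwise \eqref{eq:log} shows
that the pull-back of $\eta$ is regular on $\Gamma$, and that $\eta(P)=0$ when
$P$ does not map into $U_L$. Transitivity of the trace and
Theorem~\ref{thm:trace}(2) then give $\langle Z,\eta\rangle=0$.
\end{proof}

\begin{Prop}\label{prop:spec}
Let $\mathcal X$ be flat and projective over a discrete valuation ring with
fraction field $K$ and residue field $k$. Assume that the special fibre $V$ is
integral of dimension $n$, and put $E=k(V)$. Suppose that the generic fibre $X$
has a dominant map $\varphi\colon X\ratmap\mbP^n_K$ of degree $d$. Then there
are a ruled subfield $L\subset E$ and an effective zero-cycle $Z$ of degree $d$
on $V_L$ such that
\begin{enumerate}
\item $Z$ contains the closed point $\Spec E\to V_L$ defined by the generic
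point of $V$ and the inclusion $L\subset E$;
\item $\langle Z,\eta\rangle=0$ for every $U$ and every form $\eta$ that vanishes
outside $U$.
\end{enumerate}
\end{Prop}

\begin{proof}
The divisor $V$ defines a discrete valuation of $K(X)$. Restrict it to
$K'=K(\mbP^n)$, and let $\mcO$ be the valuation ring and $L$ the residue field
of the restriction. We have $[E:L]\le d$, so $L$ has transcendence degree $n$
over $k$. The residue field of $K(x_1,\dots,x_{n-1})$ has transcendence degree
at most $n-1$. Hence $L$ is ruled by Theorem~\ref{thm:ohm}.

The generic fibre of $\varphi$ is a closed point $P$ of degree $d$ on $X_{K'}$.
Apply the projective bundle formula to the graph of $\varphi$ in
$\mbP^n\times X$ and restrict to the generic point of $\mbP^n$. This shows that
$P$ is rationally equivalent to a zero-cycle defined over $K$.

Let $Z$ be the specialisation of $P$ in $\mathcal X_{\mcO}$. It is effective of
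degree $d$. It satisfies (1), because the morphism
$\Spec\mcO_{\mathcal X,V}\to\mathcal X_{\mcO}$ sends the generic point to $P$.
Specialisation preserves rational equivalence \cite[\S20.3]{Fu}, so $Z$ is
equivalent to a cycle supported at $k$-points of $V$. A form of positive degree
pulls back to zero at a $k$-point, and (2) follows from Lemma~\ref{lem:pair}.
\end{proof}

Let $E$ be a function field of transcendence degree $n$ and let
$0\ne\omega\in\Omega^{n-1}_E$. The derivations whose contraction with $\omega$
is zero form a one-dimensional $E$-vector space. We denote their field of
constants by $E^\omega$.

\begin{Lem}\label{lem:ruled}
If $\omega$ is unramified and $E$ is ruled, then $E^\omega\cong E$ over $k$.
\end{Lem}

\begin{proof}
Write $E=S(\tau)$. By \eqref{eq:P1} we have $\omega\in\Omega_S^{n-1}$, so
$\partial/\partial\tau$ contracts $\omega$ to zero. Thus $E^\omega=S(\tau^2)$.
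\end{proof}

\begin{Lem}\label{lem:nondeg}
Let $L\subset E$ have index at most three, and suppose that
$\Tr_{E/L}(g\omega)=0$ for all $g\in E$. Then $L$ has index two and
$L=E^\omega$.
\end{Lem}

\begin{proof}
If $E/L$ were separable, then $\Omega^{n-1}_E=E\otimes_L\Omega^{n-1}_L$, and the
non-degeneracy of the trace would give $\omega=0$. So $E=L(e)$ is inseparable
of degree two. Extend $e^2$ to a $2$-basis $e^2,b_1,\dots,b_{n-1}$ of $L$. Then
$de,db_1,\dots,db_{n-1}$ is a basis of $\Omega^1_E$. Write
\[
\omega=\sum_I\beta_I\,de\wedge db_I+\gamma\,db_1\wedge\dots\wedge db_{n-1}.
\]
By Theorem~\ref{thm:trace}(1),
\[
\Tr(g\omega)=\sum_I\frac{\partial(g\beta_I)}{\partial e}\,d(e^2)\wedge db_I .
\]
If some $\beta_I$ were non-zero, this would be non-zero for $g=e/\beta_I$.
Hence $\partial/\partial e$ contracts $\omega$ to zero, and its field of
constants is $L$.
\end{proof}

\section{The Fano 4-fold $X_{26,28}$ and its reduction}\label{sec:family}

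We treat all dimensions together. Let $n=4+m$ with $m\ge0$, and put $N=m+2$.
Let $\mbP\to\mbP^m$ be the bundle with fibre
\[
\mbP(1_x,4_s,6_z,6_w,11_u,13_v,14_y)
\]
defined by the graded algebra
$\operatorname{Sym}(\mcO(N)\oplus\mcO^{\oplus6})$. Here $x$ is a local generator
of $\mcO(N)$, and the other coordinates generate the trivial summands. In a
weighted form on $\mbP$, the coefficient of a monomial whose exponent of $x$ is
$j$ is thus a form of degree $jN$ in the coordinates $t_0,\dots,t_m$ of $\mbP^m$.

Let $X\subset\mbP$ be a very general complex complete intersection of forms of
degrees $26$ and $28$. For $m=0$ it is the 4-fold of the Main Theorem.

\subsection{The special fibre}

Over $k$ we put
\[
\begin{aligned}
f&=s^7+s^4zw+s(z^3w+w^4)+zu^2,\\
q&=s^3+zw+\alpha z^2+\beta w^2,\\
F&=y^2+f+x^2(ay+bu+c),\\
G&=su^2+qy+s^5(\gamma z+\delta w)+x^2(a'y+b'u+c').
\end{aligned}
\]
Here $a,b,c,a',b',c'$ are forms on $\mbP$ of degrees $12,15,26,10,13,24$ that do
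not involve $u,v,y$. We take $k$ large enough to assume the following.

\begin{Cond}\label{cd}
The scalars $\alpha,\beta,\gamma,\delta$ and all coefficients of
$a,b,c,a',b',c'$ are algebraically independent over $\mathbb F_2$.
\end{Cond}

We consider three $n$-folds, of which the last two lie in the bundle without
the coordinate $v$:
\[
V=(F=v^2+G=0),\qquad W=(F=0),\qquad W_0=(y^2+f_0=0),
\]
where $f_0=f+x^2(bu+c)$.

Let $C$ be the fibrewise affine cone over $V$ with its zero section removed. It
has dimension $n+1$. Let $\mbA$ be the vector bundle over $\mbP^m$ with fibre
coordinates $x,s,z,w,u,y$. It has dimension $n+2$, and $F$ and $G$ are
functions on it. Both $dF$ and $dG$ pull back to zero on $C$. The singular
locus $\Sigma$ of $C$ is the preimage of the locus in $\mbA$ where
$dF\wedge dG=0$.

\begin{Lem}\label{lem:sing}
The following hold.
\begin{enumerate}
\item Regard $f_0$ as a function on the bundle with fibre coordinates
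$x,s,z,w,u$. Away from the zero section, its critical locus has dimension at
most $n-2$, and its Hessian is non-zero at every critical point.
\item We have $\dim\Sigma\le n-2$. At every point of $\Sigma$, one of $F,G$ has
non-zero differential, and the other has non-zero Hessian on the level set of
the first.
\end{enumerate}
\end{Lem}

\begin{proof}
We work over a standard affine chart of $\mbP^m$.

Suppose first that $x\ne0$. Even powers of $x$ have zero differential, so we may
set $x=1$. Call $s,z,w$ and the coordinates of the chart the \emph{base
coordinates}. The variable parts of $f_0$, $F$ and $G$ range over linear
systems which contain all affine-linear functions in the relevant variables,
and all products of a base coordinate with one of those variables.

A dimension count shows that $(F=0)$ is smooth. At a given point of this
$n$-fold, being critical imposes $n$ independent conditions on $G$. Some base
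coordinate has non-zero differential on the tangent space, since $n>2$. Centre
it at the point, and multiply it by a second centred coordinate with
independent differential. The product has a critical point with non-zero
Hessian. So the vanishing of the Hessian of $G$ imposes at least one more
condition. Therefore $G$ has finitely many critical points on $(F=0)$, all with
non-zero Hessian. The same count applies to $f_0$ on affine $n$-space. In the
cones these points give loci of dimension one.

Now suppose that $x=0$. The terms divisible by $x^2$ contribute to neither
first nor second derivatives. We may therefore drop them and take $m=0$. We have
$(s,z,w,u)\ne0$ on $C$. Put $\Phi=z^3w+w^4$. Then $f_u=0$ and
\[
f_s=s^6+\Phi,\qquad f_z=sw(s^3+z^2)+u^2,\qquad f_w=sz(s^3+z^2).
\]
The non-zero critical points of $f$ form finitely many $\mbG_m$-orbits, and
$(z,w)\ne0$ on each of them. We have $f_{sw}=z^3$ and $f_{zw}=s(s^3+z^2)$. If
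both vanish at a critical point, then $z=s=0$, and hence $w=u=0$. This proves
(1).

As $\alpha,\beta$ are general, $q$ does not vanish at any non-zero critical
point of $f$. To prove (2) we distinguish four cases.

\emph{Case $q\ne0$.} Here $G_y\ne0$ and $F_y=0$, so the point lies in $\Sigma$
exactly when $df=0$. The functions $x,s,z,w,u$ are coordinates on the level set
of $G$, and the Hessian of $F=y^2+f$ there is that of $f$. So (1) applies.

In the other cases $q=0$, and so $dF=df\ne0$. At a point of $\Sigma$ write
$dG=\lambda\,dF$. The Hessian to be considered is the restriction to $\ker dF$
of the Hessian of $G-\lambda F$. This kernel contains $\partial_y$, and the
value on $(\partial_y,\xi)$ is $dq(\xi)$. The Hessian is therefore non-zero
whenever $df\wedge dq\ne0$.

\emph{Case $s=z=w=0$.} Then $y=0$ and $u\ne0$, and we have $dF=u^2dz$ and
$dG=u^2ds$. The point is not in $\Sigma$.

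\emph{Case $q=s=0$ and $(z,w)\ne0$.} We have $\Phi\ne0$, since otherwise
$(0,z,w,0)$ would be a critical point of $f$ with $q=0$. So $df$ has a non-zero
$ds$-component, while $dq=w\,dz+z\,dw\ne0$. Thus $df\wedge dq\ne0$. These points
form a set of dimension two.

\emph{Case $q=0$ and $s\ne0$.} We have $dq=s^2ds+w\,dz+z\,dw$ and
\[
df+s(s^3+z^2)\,dq=(\Phi+s^3z^2)\,ds+u^2dz .
\]
So $df\wedge dq=0$ implies
\[
z(\Phi+s^3z^2)=0,\qquad s^2u^2=w(\Phi+s^3z^2).
\]
Together with $q=0$, these equations define finitely many orbits for general
$\alpha,\beta$. At a point with $s\ne0$, the map
$(\gamma,\delta)\mapsto d(s^5(\gamma z+\delta w))$ is injective. Hence a general
choice of $\gamma,\delta$ makes $dF\wedge dG$ non-zero on these orbits. It also
makes $dF\wedge dG$ non-zero at a chosen point of each component of the
three-dimensional set $(x=F=q=0,\ s\ne0)$. So $\Sigma$ meets this set in
dimension at most two, and only at points where $df\wedge dq\ne0$.
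\end{proof}

The polynomial $y^2+f$ is irreducible, so $W$ and $W_0$ are integral. The scheme
$V$ is homeomorphic to $W$. It is reduced, because $C$ is a generically smooth
complete intersection. Thus $V$ is integral.

\subsection{Differential forms on the special fibre}

On the affine chart $x=t_0=1$, denote the base coordinates
$s,z,w,t_1,\dots,t_m$ by $\zeta_1,\dots,\zeta_{n-1}$, and put
$K_0=k(\zeta_1,\dots,\zeta_{n-1})$. The Jacobian of $F,G$ with respect to $u,y$
is
\[
J=b(q+a')+ab',
\]
which is a non-zero element of $K_0$. So $\zeta_1,\dots,\zeta_{n-1},v$ is a
separating transcendence basis of $E=k(V)$, and
\[
\omega=\frac{d\zeta_1\wedge\dots\wedge d\zeta_{n-1}}{J}\in\Omega_E^{n-1}
\]
is non-zero. The derivation $\partial/\partial v$ kills $u$ and $y$. Therefore
\begin{equation}\label{eq:const}
E^\omega=k(W).
\end{equation}
Let $U$ be the smooth locus of this affine chart of $V$.

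\begin{Prop}\label{prop:forms}
Let $h$ be one of the functions $1$, $u$, $\zeta_i$, $\zeta_i^2$. Then $h\omega$
is regular on $U$ and vanishes outside $U$.
\end{Prop}

\begin{proof}
Over a standard chart of $\mbP^m$, let $\vol$ be the wedge product of the
differentials of all coordinates of $\mbA$. Where $dF\wedge dG\ne0$, there is
locally a regular $n$-form $\Theta$ with $dF\wedge dG\wedge\Theta=\vol$. It is
unique modulo $dF$ and $dG$. Its pull-back is thus a well defined regular form
$\theta$ on $C\setminus\Sigma$ over that chart.

The form $\theta$ has weight $42-54=-12$. Over $t_0\ne0$ we have
\[
(x^{12}h)\,\theta=\dlog x\wedge h\omega .
\]
Each $h$ in the statement has weighted degree at most $12$, so $\hat h=x^{12}h$
is a polynomial.

On the chart $t_i\ne0$, put $\rho=t_0/t_i$, and denote the corresponding
objects by $x'$, $\vol'$ and $\theta'$. Then $x=\rho^Nx'$ and
$\vol=\rho^{N-m-1}\vol'=\rho\vol'$. So $\hat h$ is regular on every chart, and
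\begin{equation}\label{eq:cone}
\dlog x\wedge h\omega=\rho\,\hat h\,\theta'.
\end{equation}
In particular, $h\omega$ is regular on $U$.

Let $R$ be geometric with fraction field $M$, and let $\Spec R\to V$ send the
generic point into $U$ and the closed point outside $U$. Choose a chart
$t_i\ne0$ that contains the image. Extend the valuation monomially to $M(x)$,
giving $x$ the rational value for which all homogeneous fibre coordinates of
this chart are integral and at least one is a unit. We obtain a geometric ring
$(R',\mfm')$ and a morphism $\Spec R'\to C$.

If $\pi$ is a uniformiser of $R$, then the group generated by $\pi$ and $x$ has
a basis consisting of a uniformiser of $R'$ and a unit. The residue of this unit
generates the residue field of $R'$ as a simple transcendental extension of
that of $R$. Hence
\[
\Omega^1_{R'}(\log)=\bigl(\Omega^1_R(\log)\otimes R'\bigr)\oplus R'\dlog x .
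\]
It is therefore enough to show that \eqref{eq:cone} pulls back into
$\mfm'\Omega^n_{R'}(\log)$. Let $p\in C$ be the image of the closed point.

Assume that $p\notin\Sigma$. Then $\theta'$ is regular at $p$, and $\rho(p)=0$
or $x'(p)=0$. The first case is clear. In the second, $dx',dF,dG$ are
independent on $\mbA$ at the image of $p$, because $dF$ and $dG$ have no
$dx'$-component along $x'=0$. All three vanish in $\Omega^1_{k(p)}$. So the
image of $\Omega^1_{\mbA}$ spans a subspace of $\Omega^1_{k(p)}$ of dimension at
most $n-1$. Thus $\theta'(p)=0$, and \eqref{eq:log} applies.

Assume that $p\in\Sigma$. We apply Lemma~\ref{lem:sing}(2) at a closed point of
the closure of $p$. The argument that follows is symmetric in $F$ and $G$, so
we may assume that $dF\ne0$. Choose \'etale coordinates
$F,\tau_1,\dots,\tau_{n+1}$ on $\mbA$ such that $G_{12}$ is a unit, where
subscripts denote derivatives with respect to the $\tau_j$. Put
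$\psi=d\tau_3\wedge\dots\wedge d\tau_{n+1}$.

In characteristic two we have $G_{11}=0$, so
$dG_1\wedge\psi=G_{12}\,d\tau_2\wedge\psi$ on $C$. Where $G_1\ne0$ we obtain, up
to a unit,
\[
\theta'=\frac{d\tau_2\wedge\psi}{G_1}=G_{12}^{-1}\dlog G_1\wedge\psi .
\]
The form $\psi$ has degree $n-1$, and $k(p)$ has transcendence degree at most
$n-2$. By \eqref{eq:log}, $\psi$ pulls back into
$\mfm'\Omega^{n-1}_{R'}(\log)$. This proves the assertion if $G_1\ne0$ in $R'$,
and by symmetry if $G_2\ne0$ in $R'$.

If $G_1=G_2=0$ in $R'$, then the relations $dG_1=dG_2=0$ express $d\tau_1$ and
$d\tau_2$ in terms of $d\tau_3,\dots,d\tau_{n+1}$. Every $n$-form on $\mbA$ then
pulls back to zero, and so does $\theta'$.
\end{proof}

\subsection{Rational connectedness}

\begin{Prop}\label{prop:RC}
The complex variety $X$ is integral and rationally connected, and
$\irr(X)\le4$. If $m=0$, it is a log terminal Fano 4-fold.
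\end{Prop}

\begin{proof}
The family of all complete intersections is flat and projective near the
member $V$. As $V$ is integral, so is $X$.

On the chart $x=t_0=1$, both equations have degree at most two in $v,y$. The
projection to the coordinates $\zeta_1,\dots,\zeta_{n-1},u$ is generically
finite on $X$, because it is so on $V$. By B\'ezout's theorem its degree is at
most four.

Let $m=0$. By Lemma~\ref{lem:sing}(2), the cone $C$ is singular in codimension
at least three. Its singular points are hypersurface singularities whose
Hessian has rank at least two, since a non-zero alternating form has rank at
least two. These properties are open and $\mbG_m$-invariant, so they hold for
the punctured cone over $X$. That cone is therefore normal, with singularities
of type $cA$, and these are canonical \cite[1.42]{Ko13}.

The group $\mbG_m$ acts freely outside a subset of codimension at least two.
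So $X$ is log terminal, and $-K_X=\mcO_X(55-54)$ is ample. By \cite{Zh}, $X$ is
rationally connected.

If $m>0$, the very general fibre of $X\to\mbP^m$ is such a 4-fold. Then $X$ is
rationally connected by \cite{GHS}.
\end{proof}

\section{Exclusion of maps of degree at most three}\label{sec:excl}

\subsection{Exclusion of the fields $k(W)$ and $k(V)$}

\begin{Lem}\label{lem:nonruled}
Neither $k(W)$ nor $k(V)$ is ruled.
\end{Lem}

\begin{proof}
We first show that $W_0$ is not ruled over any algebraically closed field
containing its coefficients. It carries the non-zero form
\[
\omega_0=\frac{d\zeta_1\wedge\dots\wedge d\zeta_{n-1}}{b}.
\]
We repeat the proof of Proposition~\ref{prop:forms} with the single function
$f_0$ of $x,s,z,w,u$ in place of the pair $F,G$, using
Lemma~\ref{lem:sing}(1). The form $\theta$ now has weight $28-28=0$, and it
equals $\dlog x\wedge\omega_0$. It follows that $\omega_0$ is unramified.

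The field of constants attached to $\omega_0$ is generated by
$\zeta_1,\dots,\zeta_{n-1},u$, so it is rational. If $W_0$ were ruled, it would
be rational by Lemma~\ref{lem:ruled}. This is impossible, since
$H^0(\mbP^n,\Omega^{n-1})=0$.

By Condition~\ref{cd}, there is a valuation of $k$ which is trivial on the field
generated by the coefficients of $b$ and $c$, and positive on the coefficients
of $a$. Let $k'$ be its residue field, which is algebraically closed. Extend the
Gauss valuation of $K_0(u)$ to $k(W)$. The equation $F$ reduces to the
irreducible polynomial $y^2+f_0$, so the residue field is $k'(W_0)$. If $k(W)$
were ruled, then $k'(W_0)$ would be ruled by Theorem~\ref{thm:ohm}. So $k(W)$ is
not ruled.

Finally, if $k(V)$ were ruled, then $k(W)\cong k(V)$ by Lemma~\ref{lem:ruled},
Proposition~\ref{prop:forms} and \eqref{eq:const}. This is a contradiction.
\end{proof}

In the next two lemmas, $L\subset E=k(V)$ is a subfield and $Z$ is an effective
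zero-cycle of degree at most three on $V_L$ satisfying (1) and (2) of
Proposition~\ref{prop:spec}. We write $P$ for the point $\Spec E$ of $Z$, and
$\Tr$ for $\Tr_{E/L}$.

\subsection{Exclusion of subfields of index three}

\begin{Lem}\label{lem:three}
We have $[E:L]\ne3$.
\end{Lem}

\begin{proof}
Suppose that $[E:L]=3$. Then $Z=P$, so $\Tr(h\omega)=0$ for every $h$ in
Proposition~\ref{prop:forms}. If $\zeta_i\notin L$ for some $i$, then
$1,\zeta_i,\zeta_i^2$ is a basis of $E$ over $L$. This contradicts
Lemma~\ref{lem:nondeg}.

Hence $K_0\subset L$. As $J\in K_0$, the form $\omega$ comes from
$\Omega_L^{n-1}$. Then $\Tr(\omega)=3\omega\ne0$, which is again a
contradiction.
\end{proof}

\subsection{Exclusion of subfields of index two}

\begin{Lem}\label{lem:two}
If $[E:L]=2$, then $L=k(W)$.
\end{Lem}

\begin{proof}
We have $Z=P$ or $Z=P+Q$ for an $L$-point $Q$. If $Q$ is present and lies in
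$U_L$, then
\begin{equation}\label{eq:CB}
\Tr(h\omega)=h(Q)\,\omega(Q)
\end{equation}
for every polynomial $h$ that is an $L$-linear combination of $1$, $u$, the
$\zeta_i$ and the $\zeta_i^2$. In the other cases \eqref{eq:CB} remains true if
we put $\omega(Q)=0$ and assign the value zero to the coordinates of $Q$.

Assume that $L\ne k(W)$. By Lemma~\ref{lem:nondeg} and \eqref{eq:const}, the
$L$-linear map $g\mapsto\Tr(g\omega)$ does not vanish on a basis of $E$.

If $\zeta_i\notin L$, then $\zeta_i-\zeta_i(Q)$ and
$\zeta_i(\zeta_i-\zeta_i(Q))$ form a basis, and the map vanishes on it by
\eqref{eq:CB}. Hence $K_0\subset L$. The form $\omega$ then comes from
$\Omega_L^{n-1}$, and $\Tr(\omega)=0$ because $\Tr(1)=0$. Taking $h=1$ in
\eqref{eq:CB} gives $\omega(Q)=0$, and taking $h=u$ gives $\Tr(u\omega)=0$. So
$1,u$ is not a basis. We conclude that $K_0(u)\subset L$.

The field $k(W)$ is the separable closure of $K_0(u)$ in $E$. If $E/L$ were
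inseparable, then $L$ would contain $k(W)$ and so equal it. Thus $E/L$ is Galois.
Let $\sigma$ be its involution.

Since $E/k(W)$ is purely inseparable, $\sigma$ acts non-trivially on $k(W)$.
Hence $\sigma(y)=y+a$, and
\[
(\sigma(v)+v)^2=\sigma(G)+G=a(q+a').
\]
By Condition~\ref{cd}, the right-hand side is not a square in $K_0$. The forms
$d\zeta_i$ are independent in $\Omega^1_E$, so it is not a square in $E$ either.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:RC}, it remains to show that $\irr(X)\ge4$. A
resolution of $X$ then gives the smooth example of dimension $n$.

Lift all coefficients of the two equations of $V$, including those equal to
zero, to elements of the ring of Witt vectors of $k$ that are algebraically
independent over $\mbQ$. This is possible because every residue class is
uncountable. The degree of irrationality does not change under extensions of
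algebraically closed fields. So $\irr(X)$ equals the degree of irrationality of
the geometric generic fibre of this lift.

Suppose that it is at most three. A map of this degree is defined over a finite
extension of the fraction field, whose ring of integers is a discrete valuation
ring with residue field $k$. Proposition~\ref{prop:spec} gives a ruled subfield
$L\subset k(V)$ of index at most three. By Lemmas~\ref{lem:three} and
\ref{lem:two}, $L$ is $k(V)$ or $k(W)$. This contradicts
Lemma~\ref{lem:nonruled}.
\end{proof}

\section{The table}\label{sec:table}

The table records why $k(V)$ has no subfield $L$ of index at most three as in
Proposition~\ref{prop:spec}. The second column gives the forms that are used.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Subfield & Forms & Reference\\
\hline
$L=k(V)$ & $\omega$, $\omega_0$ & Lemma~\ref{lem:nonruled}\\
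$L=k(W)$ & $\omega_0$ & Lemma~\ref{lem:nonruled}\\
index two, $L\ne k(W)$ & $\omega$, $\zeta_i\omega$, $\zeta_i^2\omega$, $u\omega$
 & Lemma~\ref{lem:two}\\
index three & $\omega$, $\zeta_i\omega$, $\zeta_i^2\omega$ & Lemma~\ref{lem:three}\\
\hline
\end{tabular}
\end{center}

\end{document}
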